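\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sharp thresholds with a free boundary and advection]
{Sharp thresholds for the Fisher-KPP equation with a free boundary and time-periodic advection in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t=\Delta u-\beta(t)u_{x_1}+f(t,u)$ in a domain $\Omega(t)\subset\R^N$, $N\ge2$, whose boundary moves by the Stefan condition. Here $f$ is of Fisher-KPP type, $\beta$ and $f$ are periodic in $t$, and the initial data have no symmetry. We find the critical mean advection at and above which every solution vanishes. For every smaller advection we prove that the threshold between vanishing and spreading is sharp: of two strictly ordered solutions, either the smaller one vanishes, or the larger one spreads with a convex asymptotic shape determined by the planar semi-waves. For medium-sized advection this gives a vanishing-transition-virtual spreading trichotomy with a single transition value. When $f$ does not depend on $t$, we also show that every oscillation of the advection strictly raises the critical mean. The proofs use neither zero numbers, nor regularity of the multidimensional free boundary, nor any knowledge of the transition profile.
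\end{abstract}

\subjclass[2020]{35R35, 35K57, 35B40, 35B53}
\keywords{Fisher-KPP equation, Stefan problem, time-periodic advection, sharp threshold, virtual spreading, Liouville theorem}
\maketitle

\section{Introduction}

Since the work of Fisher \cite{F} and of Kolmogorov, Petrovski and Piskunov \cite{KPP}, the equation $u_t=\Delta u+u(1-u)$ has been the basic model of a biological invasion. Aronson and Weinberger \cite{AW} showed that each of its nontrivial nonnegative solutions invades the whole space. A uniform current only translates the solution. The Cauchy problem therefore cannot tell which introductions of a species fail, or how strong a current must be to wash a population out. Both questions make sense when the range of the population is itself an unknown, as proposed by Du and Lin \cite{DL}. We consider the problem
\begin{equation}\label{P}\tag{$P$}
\left\{\begin{array}{ll}
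u_t=\Delta u-\beta(t)u_{x_1}+f(t,u), & x\in\Omega(t)\subset\R^N,\ t>0,\\
u=0,\quad V_n=\mu|\nabla u|, & x\in\partial\Omega(t),\ t>0,\\
u(0,\cdot)=u_0,\quad \Omega(0)=\{u_0>0\},
\end{array}\right.
\end{equation}
where $V_n$ is the outward normal velocity.

When $\beta\equiv0$ the problem is well understood. The spreading-vanishing dichotomy and its sharp threshold are proved in \cite{DL,DuLou} for $N=1$, and time-periodic media are treated in \cite{DGP,DMa}. For $N\ge2$, weak solutions are constructed in \cite{DG,DDG}. Du, Matano and Wang \cite{DMW} proved by reflections that $\Omega(t)$ either stays bounded or fills $\R^N$, and Liang and Zhen \cite{LZ} recently located the spreading front up to $o(1)$.

When $\beta\not\equiv0$ and $N=1$, three regimes were found by Gu, Lou and Zhou \cite{GLZ} for constant coefficients, and by Sun, Lou and Zhou \cite{SLZ} for periodic ones:
\begin{itemize}
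\item[(i)] for small advection, each solution vanishes or spreads;
\item[(ii)] for medium-sized advection, the solution starting from $\sigma\phi$ vanishes if $\sigma<\sigma_*$, spreads in a moving frame (\emph{virtual spreading}) if $\sigma>\sigma^*$, and does neither if $\sigma_*\le\sigma\le\sigma^*$;
\item[(iii)] for large advection, all solutions vanish.
\end{itemize}
The equality $\sigma_*=\sigma^*$ is proved in \cite{GLZ} with the help of zero numbers and of a tadpole-like wave found in the phase plane. It is left open in \cite{SLZ}. For $N\ge2$ neither tool is available. Moreover, the advection destroys the reflection symmetry in $x_1$, so the arguments of \cite{DMW} give neither a dichotomy nor a smooth free boundary.

In this paper we establish the three regimes and the sharpness of the threshold for all $N\ge2$. For a $T$-periodic function $b$ we write $\bar b$ for its mean and $\tilde b=b-\bar b$. We always assume
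\[
(H)\quad\left\{\begin{array}{l}
N\ge2,\ \mu>0\text{ is a constant};\ \ \beta\text{ is H\"older continuous and $T$-periodic},\ \bar\beta\ge0;\\
f(t,u)=u\,m(t,u),\text{ where } m\in C^2(\R\times[0,\infty))\text{ is $T$-periodic in }t;\\
m_u<0,\quad a(t):=m(t,0)>0,\quad m(t,u)<0\text{ for large }u.
\end{array}\right.
\]
The periodic logistic nonlinearity is an example. Let $P(t)$ be the positive periodic solution of $u_t=f(t,u)$, and let $\bar c=2\sqrt{\bar a}$.

We now describe the effect of the advection. For a periodic function $b$ with $\bar b>-\bar c$, let $(r,U)$ be the periodic semi-wave, that is, the $T$-periodic solution of
\begin{equation}\label{sw}
\left\{\begin{array}{l}
U_t=U_{zz}+[b(t)-r(t)]U_z+f(t,U),\quad U_z>0\quad\text{for }z\ge0,\\
U(t,0)=0,\quad U(t,\infty)=P(t),\quad r(t)=\mu U_z(t,0).
\end{array}\right.
\end{equation}
We denote the mean of $r$ by $\bar r(b)$, and put $\bar r(b)=\bar b+\bar c$ if $\bar b\le-\bar c$. A planar front with unit normal $e$ feels the advection $(e\cdot e_1)\beta$. This suggests the definitions
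\[
c^*(e)=\bar r\big((e\cdot e_1)\beta\big),\qquad
\WW=\{x\in\R^N:\ x\cdot e\le c^*(e)\text{ for all }|e|=1\}.
\]
The rear of a population drifts with velocity $\bar\beta-\bar c$. For survival, every front, straight or oblique, has to move along the $x_1$-axis faster than the rear:
\begin{equation}\label{S}
\bar r(\kappa\beta)>\kappa(\bar\beta-\bar c)\quad\text{for all }\kappa\in[0,1].
\end{equation}
We show in Lemma \ref{critical} that \eqref{S} is equivalent to $\bar\beta<B_*(\tilde\beta)$, for a number $B_*(\tilde\beta)>\bar c$. Consider two strictly ordered solutions, the larger of which does not spread.

\emph{Case 1: $\bar\beta<\bar c$.} The smaller solution cannot travel far through a narrow range, because in its slightly wider range the larger one would gain an exponential factor. A wide range causes spreading. So the smaller solution vanishes.

\emph{Case 2: $\bar c\le\bar\beta<B_*(\tilde\beta)$.} A wide range no longer causes spreading, since the population may form a thin sheet that moves downstream. In that event we extract two ordered planar entire solutions, and a Liouville theorem excludes such a pair.

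\emph{Case 3: $\bar\beta\ge B_*(\tilde\beta)$.} The rear catches up with a front, and all solutions vanish.

Section 2 states the results. Section 3 collects facts on weak solutions, barriers and semi-waves, and studies $B_*$. Section 4 proves the theorems on the long time behavior, using the Liouville theorem of Section 5.

\section{Main Results}

Initial data $u_0$ are continuous, nonnegative and compactly supported. Problem \eqref{P} then has a unique global weak solution (Subsection 3.1), and $\Omega(t)=\{u(t,\cdot)>0\}$ increases with $t$. Put $\Omega_\infty=\bigcup_{t>0}\Omega(t)$. We distinguish two kinds of behavior as $t\to\infty$.
\begin{itemize}
\item \emph{Vanishing}: $\Omega_\infty$ is bounded and $\|u(t,\cdot)\|_\infty\to0$.
\item \emph{Spreading}: $\inte\WW\ne\emptyset$; for every compact $\KK\subset\inte\WW$ and every $\eps>0$,
\[
\sup_{x\in t\KK}|u(t,x)-P(t)|\to0,\qquad \sup_{\dist(x/t,\WW)\ge\eps}u(t,x)\to0;
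\]
and $\Omega(t)/t$ tends to the convex hull of $\{0\}\cup\WW$ in the Hausdorff distance.
\end{itemize}
If $\bar\beta<\bar c$, then $0\in\inte\WW$ and this is spreading in the usual sense. If $\bar\beta\ge\bar c$, every solution tends to $0$ locally uniformly, and this is virtual spreading.

Our main theorem covers small and medium-sized advections, including $\bar\beta=\bar c$.

\begin{thm}\label{main}
Assume $(H)$ and $\bar\beta<B_*(\tilde\beta)$. Let $u$ and $\hat u$ be solutions of \eqref{P} whose initial data satisfy $u_0<\hat u_0$ on $\supp u_0$. Then $u$ vanishes or $\hat u$ spreads.
\end{thm}

Let $\mathscr X$ be the set of initial data $\phi\not\equiv0$ such that $\Omega_0=\{\phi>0\}$ has a $C^3$ boundary, $\phi\in C^3(\overline{\Omega_0})$, and $\nabla\phi\ne0$ on $\partial\Omega_0$.

\begin{thm}\label{tri}
Assume $(H)$ and $\bar\beta<B_*(\tilde\beta)$. Let $u_\sigma$ solve \eqref{P} with $u_0=\sigma\phi$, where $\phi\in\mathscr X$ and $\sigma>0$. There is $\sigma^*\in[0,\infty]$, finite if $\Omega_0$ contains a sufficiently large ball, such that
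\begin{itemize}
\item[(i)] $u_\sigma$ vanishes if $\sigma<\sigma^*$;
\item[(ii)] $u_\sigma$ spreads if $\sigma>\sigma^*$;
\item[(iii)] if $\sigma=\sigma^*$, then $u_\sigma$ does not spread, $u_\sigma\to0$ locally uniformly, and $\sup_x\int_0^\infty u_\sigma\,dt<\infty$.
\end{itemize}
If in addition $\bar\beta\ge\bar c$, then $\sigma^*>0$, and in case {\rm(iii)} the set $\Omega_\infty$ is unbounded.
\end{thm}

The bound on $\bar\beta$ in these theorems is optimal.

\begin{thm}\label{large}
Assume $(H)$ and $\bar\beta\ge B_*(\tilde\beta)$. Then every solution of \eqref{P} vanishes.
\end{thm}

The last result says that, among currents with a given mean, the steady one is the first to wash out every population.

\begin{thm}\label{osc}
Assume $(H)$ and that $f$ does not depend on $t$. Let $\beta^*$ be the constant with $\bar r(\beta^*)=\beta^*-\bar c$, which is the critical advection of \cite{GLZ}. Then $B_*(0)=\beta^*$, and $B_*(\tilde\beta)>\beta^*$ whenever $\tilde\beta\not\equiv0$.
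\end{thm}

To our knowledge, Theorems \ref{main} and \ref{tri} are new even for constant $\beta>0$ and $f=u(1-u)$. We comment on their relation to earlier work.

1. \emph{Sharp thresholds.} For bistable and ignition Cauchy problems, sharpness is due to Zlato\v s \cite{Z} and Du and Matano \cite{DM} when $N=1$. Pol\'a\v cik \cite{Po} treated nonautonomous bistable equations in $\R^N$. We borrow from \cite{DM} the comparison of one solution with small translates of another. We do not identify the threshold solution, and our zero state is unstable, so the rest of the argument is different.

2. \emph{New ingredients.} The first is Lemma \ref{narrow}, which excludes narrow passages. It uses the Feynman--Kac formula, a classical tool for KPP equations \cite{Fr}, and removes the nonlinearity by averaging over time delays. The second is the Liouville theorem, Proposition \ref{liouville}.

3. \emph{Borrowed methods.} The passage from planar speeds to $\WW$ follows Weinberger \cite{W}. Reflections are used as in \cite{DMW}, and yield planar limits as in \cite{LZ}. Section 5 uses a version of the sliding method \cite{BN}. In Theorem \ref{osc} we treat the slope of a wave as a function of its height, as in \cite{BD}.

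4. \emph{What is not proved.} We do not determine the profile of the solution at $\sigma=\sigma^*$, nor whether its range is bounded when $\bar\beta<\bar c$. Unlike \cite{SLZ}, we take $\mu$ constant.

\section{Preliminaries}

Replacing $u$ by $\mu u$, we assume from now on that $\mu=1$. We write $\LL=\Delta-\beta(t)\partial_{x_1}$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Weak solutions}
A \emph{solution} is a bounded function $E\ge0$, weak-$*$ continuous in $t$, such that
\begin{equation}\label{E}
E_t=\LL u+f(t,u),\qquad u=(E-1)_+,
\end{equation}
in the sense of distributions. We refer to it by $E$ or by $u$. The solution of \eqref{P} is the one with $E(0)=u_0+\one_{\{u_0>0\}}$; compare \cite{DG,DDG}. If $u$ is a classical upper (lower) solution of \eqref{P}, then $u+\one_{\{u>0\}}$ satisfies \eqref{E} with $\ge$ ($\le$).

\begin{lem}\label{comp}
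Let $E_1,E_2$ be bounded and weak-$*$ continuous on $[t_0,t_1]$. Put $D=E_1-E_2$ and $z=(E_1-1)_+-(E_2-1)_+$, and suppose $D_t\le\LL z+C_0|z|$. Then, with $\zeta=e^{-\sqrt{1+|x|^2}}$,
\[
\int D_+(t_1)\zeta\,dx\le e^{C(t_1-t_0)}\int D_+(t_0)\zeta\,dx .
\]
\end{lem}

\begin{proof}
This is the usual duality argument. Write $z=\alpha D$ and $C_0|z|=q\alpha D$, with $0\le\alpha\le1$ and $|q|\le C_0$. By mollification choose smooth $\alpha_n\in[1/n,2]$ and $|q_n|\le C_0$ with $q_n\to q$ a.e.\ and $\iint(\alpha-\alpha_n)^2\alpha_n^{-1}\zeta\to0$. Let $A_n=\Delta+\beta\partial_{x_1}+q_n$. Solve $\psi_t+\alpha_nA_n\psi=0$ backward from a test function $0\le\psi(t_1)\le\zeta$. The maximum principle gives $0\le\psi\le e^{C(t_1-t)}\zeta$. Multiplying the equation by $\zeta^{-1}A_n\psi$ and using $\psi_t^2\le2\alpha_n(A_n\psi)^2$, we get
\[
\frac d{dt}\int|\nabla\psi|^2\zeta^{-1}\ge\int\alpha_n(A_n\psi)^2\zeta^{-1}-C\int(|\nabla\psi|^2+\psi^2)\zeta^{-1}.
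\]
So $\iint\alpha_n(A_n\psi)^2\zeta^{-1}$ is bounded uniformly in $n$. Hence the last term in
\[
\int D\psi\,\Big|_{t_1}\le\int D\psi\,\Big|_{t_0}+\iint D\big[(\alpha-\alpha_n)A_n\psi+\alpha(q-q_n)\psi\big]
\]
tends to zero, and the lemma follows.
\end{proof}

The lemma gives uniqueness and the comparison principle. In particular $u\le M$ for a constant $M$ that depends only on $f$ and on a bound for the data. We use four further facts.

\medskip\noindent{\bf (I). Existence and compactness.}
Solutions exist for all bounded nonnegative data. One replaces $(E-1)_+$ by smooth strictly increasing functions as in \cite{DG,DDG}. The advection is of lower order in the local energy estimates, which give $u\in H^1_{loc}$ for $t>0$. By DiBenedetto's theorem \cite{DiB}, bounded $H^1_{loc}$ solutions have an interior modulus of continuity that depends only on their bound and on the equation. Thus $u$ is uniformly continuous for $t\ge1$. If uniformly bounded data converge in $L^1_{loc}$, the functions $u$ converge locally uniformly for $t>0$. Translates $E(t+k_nT,x+x_n)$, with integers $k_n\to\infty$, have a subsequence converging to an entire solution, locally uniformly for $u$ and weak-$*$ at each time for $E$.

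\medskip\noindent{\bf (II). Melted sets.}
Since $\min\{E(t_0),1\}$ is a stationary solution, $\min\{E,1\}$ is nondecreasing in $t$. We call an open set \emph{melted} at time $t_0$ if $E(t_0)\ge1$ a.e.\ on it. On such a set $u_t=\LL u+f(t,u)$ holds classically for $t>t_0$. The set $\Omega(t)=\{u(t)>0\}$ is melted at time $t$, so it is nondecreasing by the maximum principle. On an open set disjoint from $\Omega(t)$, $E$ is constant in time up to time $t$. For solutions of \eqref{P} it is therefore zero there. Testing \eqref{E} with a cut-off function, we see that for a ball $B$ of radius $\rho$ and $s<t\le\infty$,
\begin{equation}\label{cost}
E(s)=0\text{ on }B\ \text{ and }\ B\subset\Omega(t)\quad\Longrightarrow\quad\int_s^t\!\!\int_Bu\ge c(\rho)>0 .
\end{equation}

\noindent{\bf (III). The Feynman--Kac formula.}
Fix $(s,x)$ and let $X_r=x-e_1\int_{s-r}^s\beta+\sqrt2\,\mathsf w_r$, where $\mathsf w$ is a Brownian motion. As $u$ is continuous, and a classical solution where it is positive, It\^o's formula gives
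\begin{equation}\label{FK}
u(s,x)=\EE\Big[u(s-\ell,X_\ell)\,e^{\int_0^\ell m(s-r,\,u(s-r,X_r))\,dr};\ X_r\in\Omega(s-r)\text{ for }0\le r\le\ell\Big].
\end{equation}
Also $u_t\le\LL u+a(t)u$ in the whole space. So solutions of \eqref{P} satisfy
\begin{equation}\label{gauss}
u(t,x)\le Ct^{-N/2}\exp\Big(\bar at-\frac{(|x-\bar\beta te_1|-C)_+^2}{4t}\Big),\qquad t\ge1.
\end{equation}

\noindent{\bf (IV). Reflection.}
If $\supp u_0\subset B_{R_0}$ and $\omega\perp e_1$ is a unit vector, then $E(t,\cdot)$ is nonincreasing in the direction $\omega$ on $\{x\cdot\omega>R_0\}$. Indeed, let $D$ be $E$ minus its reflection in $\{x\cdot\omega=\lambda\}$, $\lambda\ge R_0$. Then $D$ is odd, and $D_t=\LL(\alpha D)+q\alpha D$ with even $\alpha,q$. The proof of Lemma \ref{comp}, with odd $\psi$, shows that $D\le0$ on $\{x\cdot\omega>\lambda\}$.

\subsection{Upper and lower solutions}
The first lemma bounds the speed of the boundary by the size of the solution near it.

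\begin{lem}\label{barrier}
There is $K>0$ with the following property. Let $|e|=1$, and let $A>0$ and $\rho$ be $C^1$ functions on $[t_0,t_1]$ with $A'\ge-A$ and $\rho'\ge KA$. Suppose that $E(t_0)=0$ on $\{x\cdot e>\rho(t_0)-1\}$, and that $u\le A(t)$ on $\{x\cdot e\ge\rho(t)-2\}$ for $t\in[t_0,t_1]$. Then $\Omega(t)\subset\{x\cdot e<\rho(t)\}$ for these $t$.
\end{lem}

\begin{proof}
Put $z=\rho(t)-x\cdot e$, $k=K/2$ and $u^+=2A(t)(1-e^{-kz})_+$ for $z\le1$. Extend $u^+$ smoothly and monotonically in $z$, so that it equals a constant larger than $M$ for $z\ge2$. The boundary speed is at least $|\nabla u^+|=2kA$. Where $1/4\le e^{-kz}<1$ we have
\[
u^+_t-\LL u^+-au^+\ge2A\big[(k^2-k\|\beta\|_\infty)/4-1-\|a\|_\infty\big]\ge0
\]
if $k$ is large. Where $e^{-kz}<1/4$, the left side is bounded and $u^+-u$ has a positive lower bound. So Lemma \ref{comp} applies to $E$ and $u^++\one_{\{z>0\}}$ with some $C_0$.
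\end{proof}

With $A=M$ we obtain $\Omega(t)\subset B_{C(1+t)}$ for solutions of \eqref{P}. The next lemma describes growth in a moving ball.

\begin{lem}\label{growth}
Let $p\in\R^N$ and $\gamma<\bar a-|p|^2/4$. There are $\delta,R,c>0$, depending only on $|p|$ and $\gamma$, with the following property. If $X'(t)=\beta(t)e_1+p$, and $w\ge0$ satisfies $w_t\ge\LL w+m(t,\delta)w$ in $B_R(X(t))$ for $t_0\le t\le t_1$, then
\[
w(t_1,X(t_1))\ge c\,e^{\gamma(t_1-t_0)}\inf_{B_R(X(t_0))}w(t_0,\cdot).
\]
\end{lem}

\begin{proof}
Let $(\lambda_R,\varphi)$ be the first Dirichlet eigenpair of $-\Delta$ in $B_R$, and let $\xi=x-X(t)$. Compare $w$ with a multiple of the exact solution
\[
\varphi(\xi)\exp\Big(-\frac{p\cdot\xi}2+\int_{t_0}^t\big[m(s,\delta)-\lambda_R-|p|^2/4\big]ds\Big),
\]
taking $\delta$ small and $R$ large.
\end{proof}

\subsection{Periodic traveling semi-waves}
We quote the following one-dimensional results from \cite[Propositions 3.8, 3.10, 5.4, Lemmas 3.11, 4.3, 4.10, 5.1, Remark 5.3]{SLZ}. After a rescaling of $u$, our assumptions on $f$ imply those of that paper. Negative means are covered by the change $x\to-x$.

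\begin{prop}[\cite{SLZ}]\label{oneD}
Consider \eqref{P} with $N=1$, and with a H\"older continuous $T$-periodic function $b$ in place of $\beta$.
\begin{itemize}
\item[(i)] If $\bar b>-\bar c$, then \eqref{sw} has a unique solution, and $0<\bar r(b)<\bar b+\bar c$. Every solution of \eqref{P} satisfies $\sup\Omega(t)\le\bar r(b)t+C$.
\item[(ii)] On $\{\bar b\ge0\}$, both $\bar r(b)$ and $\bar b-\bar r(b)$ are strictly increasing for the pointwise order. For each $\theta$ of mean zero there is a unique number $B(\theta)>\bar c$ with $\bar r(B(\theta)+\theta)=B(\theta)-\bar c$.
\item[(iii)] If $-\bar r(-b)<c_1<c_2<\bar r(b)$, there is an initial datum with maximum less than $P(0)$ whose solution satisfies $u-P\to0$ uniformly on $[c_1t,c_2t]$.
\end{itemize}
\end{prop}

Comparison with planar solutions now shows that every solution of \eqref{P} in $\R^N$ satisfies
\begin{equation}\label{half}
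\Omega(t)\subset\{x\cdot e\le c^*(e)t+C_e\}\quad\text{if }\bar\beta\,e\cdot e_1>-\bar c.
\end{equation}
For the other directions we have \eqref{gauss}. By \eqref{gauss} we may also restrict $x/t$ to a compact set, which we cover with finitely many half-spaces. This gives
\begin{equation}\label{outer}
\sup\{u(t,x):\dist(x/t,\WW)\ge\eps\}\to0\quad\text{for every }\eps>0.
\end{equation}

\subsection{The critical advection}

\begin{lem}\label{critical}
For each $\theta$ of mean zero there is $B_*(\theta)\in(\bar c,B(\theta)]$ such that $\beta=\bar\beta+\theta$ satisfies \eqref{S} if and only if $\bar\beta<B_*(\theta)$. In this case there is $v\in\R^N$ with $v\cdot e<c^*(e)$ for all $|e|=1$.
\end{lem}

\begin{proof}
Proposition \ref{oneD}(ii) implies $|\bar r(b_1)-\bar r(b_2)|\le\|b_1-b_2\|_\infty$ when $\bar b_1,\bar b_2\ge0$. Hence
$\kappa(\bar\beta-\bar c)-\bar r(\kappa\bar\beta+\kappa\theta)$ is continuous in $(\bar\beta,\kappa)\in[0,\infty)\times[0,1]$. It is nondecreasing in $\bar\beta$, negative for $\bar\beta\le\bar c$, and zero at $(B(\theta),1)$. This proves the first assertion.

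If $\bar\beta<\bar c$, take $v=0$. Otherwise take $v=v_1e_1$ with $v_1$ slightly larger than $\bar\beta-\bar c$. By \eqref{S} and continuity, $\kappa v_1<\bar r(\kappa\beta)$ for $0\le\kappa\le1$. For $-1\le\kappa<0$, either $\bar r(\kappa\beta)>0$, or $\bar r(\kappa\beta)=\kappa\bar\beta+\bar c\ge\kappa(\bar\beta-\bar c)>\kappa v_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
By Lemma \ref{critical} and Proposition \ref{oneD}(ii), it suffices to prove that $\bar r(\kappa\beta)\ge\kappa\,\bar r(\bar\beta)$ for $0<\kappa\le1$, with equality only if $\beta$ is constant.

Let $(r,U)$ solve \eqref{sw} with $b=\kappa\beta$. For $0\le w<P$ define $Z$ and $p$ by $U(t,Z(t,w))=w$ and $p=U_z(t,Z)$. Then $-Z_t=p_w+\kappa\beta-r+f(w)/p$. Put $j=\bar p/\kappa$ and $r_1=\bar r/\kappa$. Averaging in $t$ gives
\[
j'+\frac fj=r_1-\bar\beta-\Gamma,\qquad j(0)=r_1,\qquad \Gamma:=f\cdot\big(\kappa^{-1}\overline{1/p}-\kappa/\bar p\big),
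\]
and $\Gamma\ge0$ by Jensen's inequality. The slope $q(w)$ of the semi-wave for the constant advection $\bar\beta$ satisfies $q'+f/q=r_0-\bar\beta$ and $q(0)=r_0$, where $r_0=\bar r(\bar\beta)$. Suppose $r_1\le r_0$. From
\[
(q-j)'=r_0-r_1+\Gamma+\frac f{jq}\,(q-j)
\]
we see that $q-j$ is nonnegative and nondecreasing. But $j>0$ and $q\to0$ as $w\to P$. Hence $q\equiv j$, $r_1=r_0$ and $\Gamma\equiv0$. So $p$ does not depend on $t$, and neither do $U$, $r$ and $\beta$.
\end{proof}

\section{Long time behavior of the solutions}

Subsections 4.1 and 4.2 give conditions for vanishing and for spreading. Subsection 4.3 contains estimates for solutions that do not spread. We prove Theorem \ref{main} in Subsections 4.4 and 4.5, and Theorem \ref{tri} in Subsection 4.6.

\subsection{Conditions for vanishing}

\begin{proof}[Proof of Theorem \ref{large}]
There is $\kappa\in(0,1]$ with $\bar r(\kappa\beta)\le\kappa(\bar\beta-\bar c)$. Adding the inequalities \eqref{half} for $e=\kappa e_1\pm\sqrt{1-\kappa^2}\,e_2$, we get $x_1\le(\bar\beta-\bar c)t+C$ on $\Omega(t)$. Then \eqref{gauss} gives $u\le Ct^{-N/2}$. By Lemma \ref{barrier} with small constants $A$, we have $\Omega(t)\subset B_{o(t)}$. Since $\bar\beta>\bar c$, \eqref{gauss} now gives $u\le Ce^{-\gamma t}$ for some $\gamma\in(0,1]$. Lemma \ref{barrier} with $A=Ce^{-\gamma t}$ shows that $\Omega_\infty$ is bounded.
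\end{proof}

\begin{lem}\label{open}
Let $\bar\beta\ge\bar c$ and $\phi\in\mathscr X$. The set of $\sigma>0$ for which $u_\sigma$ vanishes is open and contains all small $\sigma$.
\end{lem}

\begin{proof}
Let $\xi=x_1-\int_0^t\tilde\beta$. For small $\gamma=\gamma(R)\in(0,1]$, the function
$\exp\big(\int_0^t\tilde a-\gamma t+\bar\beta\xi/2\big)\cos(\sqrt\gamma\,\xi)$
is a positive upper solution of $w_t=\LL w+aw$ on $\overline{B_{R+2}}$. Hence, if $\Omega(t_2)\subset B_{R+2}$, then
\begin{equation}\label{decay}
u(t,\cdot)\le C_R\,e^{-\gamma(t-t_1)}\|u(t_1)\|_\infty\quad\text{for }t_1\le t\le t_2+1 .
\end{equation}
We claim that there is $\eps_R>0$ such that $u$ vanishes whenever $\Omega(t_1)\subset B_R$ and $u(t_1)\le\eps_R$. Indeed, if $KC_R\eps_R/\gamma<1$, then \eqref{decay} and Lemma \ref{barrier} show that $\Omega(t_2)\subset B_{R+2}$ implies $\Omega(t_2+1)\subset B_{R+2}$. The claim, with $t_1=1$, settles the case of small $\sigma$.

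If $u_\sigma$ vanishes, then $u_\sigma\le Ce^{-\gamma t}$ by \eqref{decay}. For any $t_1>1$, and $\sigma'$ close enough to $\sigma$, we have $u_{\sigma'}\le2Ce^{-\gamma t}$ on $[1,t_1]$. By Lemma \ref{barrier}, the range of $u_{\sigma'}$ at time $t_1$ lies in a ball $B_R$ that does not depend on $t_1$. Choose $t_1$ with $2Ce^{-\gamma t_1}\le\eps_R$ and apply the claim.
\end{proof}

\subsection{A condition for spreading}
In the rest of the paper $\bar\beta<B_*(\tilde\beta)$ and $\delta_*=P(0)/2$.

\begin{prop}\label{spread}
There is $R_*>0$ such that a solution of \eqref{P} spreads if $u(kT,\cdot)\ge\delta_*$ on a ball of radius $R_*$ for some integer $k\ge0$.
\end{prop}

\begin{proof}
{\bf Step 1.} Let $\KK$ be a compact convex set whose support function satisfies $h_\KK(e)<c^*(e)$ for all $|e|=1$. We claim that there is an integer $n$ such that, for all large $R$,
\begin{equation}\label{step}
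u(0,\cdot)\ge\delta_*\text{ on }B_R\quad\Longrightarrow\quad u(nT,\cdot)\ge\delta_*\text{ on }B_{R+1}+nT\KK .
\end{equation}
Let $u^e$ be the solution with $E(0)=(1+\delta_*)\one_{\{x\cdot e<0\}}$. It is a nonincreasing function of $x\cdot e$, and its limit as $x\cdot e\to-\infty$ solves $u_t=f(t,u)$. So at some time in $T\Z$ it lies above a translate of the datum in Proposition \ref{oneD}(iii). Since $-c^*(-e)<h_\KK(e)<c^*(e)$, there is $n$ with
\[
u^e(nT,x)>\delta_*\quad\text{for }x\cdot e\le nTh_\KK(e)+2 .
\]
This inequality persists for nearby $e$, and by comparison for multiples of $n$. By compactness of the sphere, one $n$ serves for all $e$.

Suppose that \eqref{step} fails for this $n$ along a sequence $R_i\to\infty$, at points $y_i+z_i$ with $|y_i|\le R_i$ and $z_i\in\overline{B_1}+nT\KK$. The ball $B_{R_i}$ contains a ball of radius $R_i/2$ that has $y_i$ on its boundary. After translation by $-y_i$, a subsequence of these balls converges to a half-space $\{x\cdot e<0\}$, and $z_i\to z$. Comparison and continuous dependence give $u^e(nT,z)\le\delta_*$, a contradiction.

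{\bf Step 2.} Apply Step 1 to $\KK=\{v\}$, with $v$ from Lemma \ref{critical}, and choose $R_*$ so that \eqref{step} holds for $R\ge R_*$. Under the hypothesis of the proposition, $u((k+in)T,\cdot)\ge\delta_*$ on $B_{R_*+i}(x_0+inTv)$ for all $i\ge0$. By \eqref{outer}, $v\in\inte\WW$. As the radii tend to infinity, we can then iterate \eqref{step} for any compact convex $\KK'\subset\inte\WW$.

Let $\KK\subset\inte\KK'$ be compact and let $\tau>0$. For large $t$ and $x\in t\KK$, there is thus a time in $[t-\tau-C,t-\tau]$ at which $\delta_*\le u\le M$ on $B_{ct}(x)$. We compare $u$ with solutions of $u_t=f(t,u)$ by Lemma \ref{comp}, and let $t\to\infty$ and then $\tau\to\infty$. This gives $u-P\to0$ uniformly on $t\KK$.

{\bf Step 3.} For $y\in\inte\WW$ and $0<\lambda\le1$ we have $\lambda ty\in\Omega(\lambda t)\subset\Omega(t)$ for large $t$. Conversely, let $c_1>\max\{0,h_\WW(e)\}$. By \eqref{outer}, Lemma \ref{barrier} applies from some large time on, with $\rho=c_1t+C$ and $A=c_1/K$. These two facts give the limit of $\Omega(t)/t$.
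\end{proof}

\subsection{Solutions that do not spread}
We call a solution of \eqref{E} \emph{thin} if
\[
\min_{|y-x|\le R_*}u(kT,y)\le\delta_*\quad\text{for all $x$ and all admissible integers $k$}.
\]
By Proposition \ref{spread}, a solution of \eqref{P} is thin if and only if it does not spread. Limits of translates of thin solutions, as in (I), are thin. In this subsection $u\le M$ is a thin solution. Either it is entire, or it starts at $t=0$ and we consider times $\ge1$.

\begin{lem}\label{thin}
For each $\delta>0$ there are $R_\delta$ and $L_\delta$ such that
\begin{itemize}
\item[(i)] $u(t,x)\le\delta$ if $B_{R_\delta}(x)$ is melted at time $t$;
\item[(ii)] for each $(t,x)$, at most $L_\delta$ integers $k$ satisfy $u(t+kT,x)>\delta$.
\end{itemize}
In particular, $u(t,\cdot)\to0$ locally uniformly as $t\to\infty$.
\end{lem}

\begin{proof}
Take $x=0$ and suppose $u(t,0)>\delta$. Then $u(t,\cdot)\ge\delta/2$ on a ball $B_{\rho_0}$, with $\rho_0=\rho_0(\delta)$.

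(i) If $B_R$ is melted and $R\ge2$, then $E(kT)\ge\one_{B_R}+c(\delta)\one_{B_1}$ at the first time $kT\ge t+1$. As $R\to\infty$, the solutions with these data converge to a nontrivial solution of the Cauchy problem for $u_t=\LL u+f$. By the hair-trigger effect (\cite{AW}, and \cite{Na} in the periodic case), that solution approaches $P$ locally uniformly in the frame $x-e_1\int_0^t\beta$. For large $R$ this contradicts thinness.

(ii) Suppose that $B_\rho$ is melted at time $t$, with $\rho_0\le\rho\le R_\delta$. Comparison with the linear Dirichlet problem in $B_\rho$ gives $u(t+T/2,y)\ge c(\rho-|y|)$, where $c$ depends only on $\delta$. For $0\le\tau\le T/2$ put
\[
u^-(t+T/2+\tau,y)=\eta e^{-k'\tau}\big(e^{-k|y|^2}-e^{-k(\rho+\eps\tau)^2}\big)_+ ,\qquad 0<\eps\le1.
\]
For large $k$ this satisfies the differential inequality of a lower solution where $|y|\ge\rho_0/2$. For large $k'$ it does so where $|y|\le\rho_0/2$. We take $\eta$ small, so that $u^-\le u$ at $\tau=0$, and then $\eps$ small, so that $\eps\le|\nabla u^-|$ on the boundary. Thus $B_{\rho+\eps T/2}$ is melted at time $t+T$, with $\eps=\eps(\delta)$. Each $k$ counted in (ii) therefore enlarges the melted ball by a fixed amount, until (i) applies.

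The last assertion follows from (ii) and uniform continuity.
\end{proof}

Since $a>0$, we can fix $\delta_0,a_0>0$ with $f_u\ge2a_0$ for $0\le u\le\delta_0$. Let $\zeta_y(x)=e^{-2\nu\sqrt{1+|x-y|^2}}$, with $\nu>0$ so small that $|\Delta\zeta_y|+|\beta||\nabla\zeta_y|\le a_0\zeta_y$. For any two solutions $E_1\le E_2$, equation \eqref{E} gives
\begin{equation}\label{mass}
\frac d{dt}\int(E_2-E_1)\zeta_y\ \ge\ a_0\int(u_2-u_1)\zeta_y-C\int_{\{u_2>\delta_0\}}\zeta_y .
\end{equation}

\begin{lem}\label{total}
If $R\ge0$ and $B_R(y)$ is melted at time $s$, then
\begin{equation}\label{deep}
\int_s^\infty\!\!\int_{B_1(y)}u\le Ce^{-\nu R},\qquad \sum_{k\ge0}u(t+kT,y)\le Ce^{-\nu R}\quad\text{for }t\ge s+1 .
\end{equation}
In particular, there is $C_1$ such that
\begin{equation}\label{sum}
\sum_ku(t+kT,y)\le C_1\quad\text{for all }t,y .
\end{equation}
\end{lem}

\begin{proof}
Integrate \eqref{mass}, with $E_1=0$ and $E_2=E$, over $(s,t)$ and let $t\to\infty$. We have $E(t)-E(s)\le u(t)+\one_{\R^N\setminus B_R(y)}$. By Lemma \ref{thin}, $\int u(t)\zeta_y\to0$. By the same lemma, the set $\{t>s:u(t,x)>\delta_0\}$ has measure at most $TL_{\delta_0}$, and it is empty if $|x-y|<R-R_{\delta_0}$. This gives the first estimate. The others follow from the local bound $u(t,y)\le C\int_{t-1}^t\int_{B_1(y)}u$ for nonnegative lower solutions of $w_t=\LL w+aw$.
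\end{proof}

\subsection{Small advection case}
We begin the proof of Theorem \ref{main}. Suppose that $\hat u$ does not spread and $u$ does not vanish. Choose $d\in(0,1)$ so small that the data
\[
u_0^j(x)=\max_{|z|\le jd}u_0(x+z),\qquad j=0,1,\dots,6,
\]
lie below $\hat u_0$. The corresponding solutions $(E^j,u^j,\Omega^j)$ are thin, and
\begin{equation}\label{order}
E^j(t,x+z)\le E^{j+1}(t,x)\quad\text{for }|z|\le d .
\end{equation}
The set $\Omega^0_\infty$ is unbounded, for otherwise $u$ would vanish by Lemma \ref{thin}. The next lemma holds for every $\bar\beta<B_*(\tilde\beta)$.

\begin{lem}\label{narrow}
Let $0\le j\le4$ and $R>1$. There is $L$ such that, if $x\in\Omega^j(t)$ and $|x|\ge L$, then $B_R(y)\subset\Omega^{j+2}(t)$ for some $y\in B_L(x)$.
\end{lem}

\begin{proof}
Suppose that there is no such $y$. Write $v=u^{j+1}$ and $w=u^{j+2}$. By \eqref{order} and \eqref{cost}, $\int_0^t\int_{B_d(x)}v\ge c(d)$ if $L$ is large. We show that this integral is in fact small. The parameters $\tau\in(0,T]$, $J\in\mathbb N$, $n\in\mathbb N$ and $L$ will be chosen in this order.

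Fix $x_0\in B_d(x)$ and $s\in[n\tau+1,t]$, and let $X$ be the process of (III) started from $(s,x_0)$. Put $\Lambda=\exp\int_{s-n\tau}^sa$ and $Y=v(s-n\tau,X_{n\tau})$. Let $\mathcal A$ be the event
\[
X_r\in\Omega^{j+1}(s-i\tau)\quad\text{for all }r\in[i\tau,(i+1)\tau],\ 0\le i<n,
\]
and let $\mathcal A'$ be the same event with $\Omega^{j+2}$. By \eqref{FK},
\begin{equation}\label{n1}
v(s,x_0)\le\Lambda\,\EE[Y;\mathcal A].
\end{equation}

{\bf Step 1. Time delays remove the nonlinearity.}
Let $1\le k\le J$. On $\mathcal A'$ we have $X_r\in\Omega^{j+2}(s+kT-r)$ for all $r\le n\tau$, because $\tau\le T$ and the range increases. By \eqref{order}, $w(s-n\tau,\cdot)\ge Y$ on $B_d(X_{n\tau})$. Comparison in this ball gives $w(s+kT-n\tau,X_{n\tau})\ge c_JY$. By \eqref{sum}, for each path there is $k\le J$ with
\[
\int_0^{n\tau}w(s+kT-r,X_r)\,dr\le C_1n\tau/J .
\]
Apply \eqref{FK} to $w$ at $(s+kT,x_0)$, use $m(t,w)\ge a(t)-Cw$, and sum over $k$. With $C_2$ independent of the parameters, we obtain
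\begin{equation}\label{n2}
\Lambda\,\EE[Y;\mathcal A']\le c_J^{-1}e^{C_2n\tau/J}\sum_{k=1}^Jw(s+kT,x_0).
\end{equation}

{\bf Step 2. The wider range gains an exponential factor.}
Condition on the points $X_{i\tau}$, $0\le i\le n$. The pieces of $X$ are then independent bridges. So $\mathcal A$ and $\mathcal A'$ have conditional probabilities $\prod q_i$ and $\prod q_i'$, with $q_i\le q_i'$. Call $i$ \emph{good} if $X_{i\tau}\in B_L(x)$ and $|X_{(i+1)\tau}-X_{i\tau}|\le d/2$. We claim that $q_i'\ge(1+q)q_i$ for good $i$, where $q=q(d,R,\tau)>0$.

We may assume $y:=X_{i\tau}\in\Omega^{j+1}(s-i\tau)$. Let $z$ be a point outside $\Omega^{j+2}(s-i\tau)$ nearest to $y$, and let $\rho=|z-y|$. By \eqref{order} and our supposition, $d\le\rho\le R$, and $B_d(z)$ is disjoint from $\Omega^{j+1}(s-i\tau)$. A bridge that stays in $B_\rho(y)$ and visits $B_d(z)$ therefore counts for $q_i'$ but not for $q_i$. This applies to all bridges that follow, within distance $d/4$, the broken line from $y$ to $z-\frac d{2\rho}(z-y)$ to $X_{(i+1)\tau}$. By the Cameron--Martin formula they have probability at least some $q(d,R,\tau)>0$. Thus $q_i'\ge q_i+q$, which proves the claim.

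Let $\mathcal B$ be the event that fewer than $n/2$ indices are good. Since $Y$ depends only on $X_{n\tau}$,
\begin{equation}\label{n3}
\EE[Y;\mathcal A]\le(1+q)^{-n/2}\,\EE[Y;\mathcal A']+\EE[Y;\mathcal B].
\end{equation}

{\bf Step 3. Choice of the parameters.}
Take $\tau$ so small that each increment exceeds $d/2$ with probability at most $\pi_0$, where $2\sqrt{\pi_0}=e^{-1-T\|a\|_\infty}$. The probability that at least $n/2$ increments do so is at most $2^n\pi_0^{n/2}\le e^{-n}/\Lambda$. Take $J$ with $e^{C_2\tau/J}\le(1+q)^{1/4}$. For given $n$, take $L$ so large that $X$ leaves $B_L(x)$ before time $n\tau$ with probability at most $e^{-n}/\Lambda$, and that $v=0$ on $[0,n\tau+1]\times B_d(x)$. Then $\Lambda\,\mathbb P(\mathcal B)\le2e^{-n}$.

Now combine \eqref{n1}--\eqref{n3} and sum over the $s\le t$ in one residue class modulo $T$. The process $X$, the event $\mathcal B$ and the number $\Lambda$ are the same for all these $s$. So \eqref{sum} yields
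\[
\sum_sv(s,x_0)\le JC_1c_J^{-1}(1+q)^{-n/4}+2C_1e^{-n}.
\]
We integrate over the residue classes and over $x_0\in B_d(x)$. For large $n$ the result is less than $c(d)$, a contradiction.
\end{proof}

Since $\Omega^0_\infty$ is unbounded, the lemma with $j=0$ shows that
\begin{equation}\label{wide}
\Omega^2_\infty\text{ contains arbitrarily large balls.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} when $\bar\beta<\bar c$]
Apply Lemma \ref{growth} with $p=-\bar\beta e_1$ and some $\gamma>0$. The moving ball stays in a bounded set, which by \eqref{wide} we can place compactly inside $\Omega^2_\infty$. On this set $0<u^2\le\delta$ for large $t$, by Lemma \ref{thin}. So $u^2$ grows exponentially, which is impossible.
\end{proof}

\subsection{Problem with medium-sized advection}
Now let $\bar\beta\ge\bar c$. We keep the notation of Subsection 4.4 and set
\[
\varrho(x)=\min\big\{|x|,\ \dist(x,\R^N\setminus\Omega^2_\infty)\big\}.
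\]
We first show that a wide region cannot be opened by a uniformly small population.

\begin{lem}\label{event}
There is $L$ such that, if $\varrho(y)\ge L$, then $u^3(t,x)>\delta_0$ for some $t\ge1$ and $x\in B_L(y)$.
\end{lem}

\begin{proof}
Suppose not, and put $I(t)=\int(E^3-E^2)\zeta_y$. By \eqref{mass} and Lemma \ref{thin}(ii), $I(t')\ge I(t)-Ce^{-\nu L}$ for $t'\ge t\ge1$. Since $B_L(y)\subset\Omega^2_\infty$ and $u^3\to0$ locally, $\limsup_{t\to\infty}I(t)\le Ce^{-\nu L}$. Hence $I\le Ce^{-\nu L}$ on $[1,\infty)$.

The average of $E^2(t)$ over $B=B_{d/2}(y)$ is continuous in $t$. It is zero at $t=1$ and at least $1$ for large $t$, so at some time it equals $1/2$. At that time $\Omega^2$ meets $B$, and $E^3\ge1$ on $B$ by \eqref{order}. Thus $I\ge c(d)$ at that time, a contradiction for large $L$.
\end{proof}

Next we show that in a wide region the range extends far upstream.

\begin{lem}\label{upstream}
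There is $L$ with the following property. If $j\in\{3,4\}$, $x\in\Omega^j(t)$, $\ell\ge0$ and $\varrho(x)\ge\ell+2L$, then there is $y\in B_L(x)$ with $B_1(y-\lambda e_1)\subset\Omega^j(t)$ for $0\le\lambda\le\ell$.
\end{lem}

\begin{proof}
If $z\notin\Omega^j(t)$ and $\varrho(z)\ge1$, then $B_d(z)$ is disjoint from $\Omega^2(t)$ and contained in $\Omega^2_\infty$. So by \eqref{cost},
\begin{equation}\label{later}
\int_t^\infty\!\!\int_{B'}u^2\ge c(d)\quad\text{for every ball $B'\subset B_d(z)$ of radius $d/4$.}
\end{equation}

{\bf Step 1.} Let $R>1$, to be fixed in Step 2, and let $R'>R$. Lemma \ref{narrow} gives $L\ge R'$ and $y\in B_L(x)$ with $B_{R'}(y)\subset\Omega^{j+2}(t)$. If $R'-R$ is large, then $B_R(y)\subset\Omega^j(t)$. Indeed, at a point $z\in B_R(y)\setminus\Omega^j(t)$, \eqref{later} would contradict \eqref{deep} for $u^{j+2}\ge u^2$.

{\bf Step 2.} Slide $B_R(y)$ in the direction $-e_1$, and suppose that it leaves $\Omega^j(t)$ within the distance $\ell$. At the last position $B=B_R(y')$ before it does so, there is $z\in\partial B\setminus\Omega^j(t)$ at which the outer normal $e$ satisfies $e\cdot e_1\le0$. Put
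\[
w(s,\cdot)=\sum_{k\ge0}u^j(s+kT,\cdot)\le C_1 .
\]
By \eqref{later}, there is $s_0\in[t,t+T]$ such that the integral of $w(s_0,\cdot)$ over $B_{d/4}(z-de/2)$ is at least $c(d)/T$.

Take $\delta$ and the radius $R_1$ from Lemma \ref{growth}, for $p=-\bar ce/2$ and $\gamma=\bar a/2$. For $s>t$ we have $w_s\ge\LL w+m(s,M)w$ in $B$. By Lemma \ref{thin}(i), we can replace $M$ by $\delta$ at distance at least $R_\delta$ from $\partial B$. Let $R_2=R_1+R_\delta+1+2\max_s|\int_0^s\tilde\beta|$, and take $R\ge R_2$. Comparison with the Dirichlet problem in $B_{R_2}(z-R_2e)\subset B$ gives $w(s_0+1,\cdot)\ge c$ on $B_{R_1}(z-R_2e)$, with $c$ independent of $R$.

Let $X'=\beta e_1+p$ and $X(s_0+1)=z-R_2e$. Since $e\cdot e_1\le0$, we have $(X(s)-z)\cdot e\le-(R_1+R_\delta+1)$ for $s\ge s_0+1$. So for any $S>0$, the ball $B_{R_1+R_\delta}(X(s))$ stays in $B$ for a time $S$, provided $R$ is large. Lemma \ref{growth} then gives $C_1\ge ce^{\gamma S}$. We fix $S$ so that this is false, and then fix $R$. With this $R$ the sliding ball stays in $\Omega^j(t)$.
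\end{proof}

These lemmas lead to the following class. A \emph{planar limit} is a thin entire solution $E=E(t,x_1)$ with $u\not\equiv0$, for which there is $L$ such that
\begin{equation}\label{U}
x_1\in\supp E(t)\quad\Longrightarrow\quad(-\infty,x_1-L)\text{ is melted at time }t .
\end{equation}

\begin{prop}\label{liouville}
Let $\bar c\le\bar\beta<B_*(\tilde\beta)$ and $d>0$. There are no two planar limits with $E_1(t,x_1+z)\le E_2(t,x_1)$ for all $t$, $x_1$ and $|z|\le d$.
\end{prop}

The proof is given in Section 5, and does not use Subsection 4.4 or the two lemmas above.

\begin{proof}[Proof of Theorem \ref{main} when $\bar\beta\ge\bar c$]
Let $x'$ denote the component of $x$ orthogonal to $e_1$. By \eqref{wide} and Lemma \ref{event}, there are points $(t_n,x_n)$ with $u^3(t_n,x_n)>\delta_0$, $\varrho(x_n)\to\infty$ and $|x_n'|\to\infty$. Necessarily $t_n\to\infty$. Translate $E^3$ and $E^4$ by $(T\lfloor t_n/T\rfloor,x_n)$. Along a subsequence they converge to entire solutions, and $x_n'/|x_n'|\to\omega$.

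By (IV), the limits are nonincreasing in every direction $\omega'\perp e_1$ with $\omega'\cdot\omega>0$. So they depend only on $t$, $x_1$ and $x\cdot\omega$, and are nonincreasing in $x\cdot\omega$. Letting $x\cdot\omega\to-\infty$, we obtain thin entire solutions $E_1,E_2$ that depend only on $(t,x_1)$. By monotonicity $\sup u_1\ge\delta_0$. Both solutions are limits of translates along a sequence of points at which $\varrho\to\infty$, so Lemma \ref{upstream} gives \eqref{U}. In view of \eqref{order}, this contradicts Proposition \ref{liouville}.
\end{proof}

\subsection{Proof of Theorem \ref{tri}}
We first show that, for $0<\sigma<\sigma'$, either $u_\sigma$ vanishes or $u_{\sigma'}$ spreads. Extend $\phi|_{\Omega_0}$ to a $C^3$ function that is negative outside $\overline{\Omega_0}$ and constant near infinity, and put $\varphi_k=\phi+kt|\nabla\phi|^2$. Fix $\sigma<k<k'<\sigma'$. Let $\Psi^+$ be concave and $\Psi^-$ convex, both $C^2$ on $[0,\infty)$, with $\Psi^\pm(0)=0$ and
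\[
\sigma\le(\Psi^+)'\le\frac{\sigma+k}2,\qquad \frac{k'+\sigma'}2\le(\Psi^-)'\le\sigma',\qquad |(\Psi^\pm)''|=A\ \text{ on }[0,\eta].
\]
We take $A$ large, then $\eta$ small, and then $C$ large. For small $t$, the functions
\[
u^+=e^{Ct}\Psi^+\big((\varphi_k)_+\big),\qquad u^-=e^{-Ct}\Psi^-\big((\varphi_{k'})_+\big)
\]
are an upper solution for $u_\sigma$ and a lower solution for $u_{\sigma'}$. Indeed, in the differential inequality the term $A|\nabla\varphi|^2$ dominates where $\varphi\le\eta$, and the term $C\Psi^\pm$ dominates elsewhere. The boundary inequalities hold because $(\Psi^+)'(0)<k$ and $(\Psi^-)'(0)>k'$. At a small time $t_0>0$ we have $u^+\le k\varphi_k<k'\varphi_{k'}\le u^-$ on $\{\varphi_k\ge0\}$. Theorem \ref{main}, with initial time $t_0$, now gives the assertion.

By Proposition \ref{spread}, comparison and continuous dependence, the set of $\sigma$ for which $u_\sigma$ spreads has the form $(\sigma^*,\infty)$. It is nonempty if $\Omega_0$ contains a closed ball of radius $R_*$. This proves (ii). For $\sigma<\sigma^*$, the assertion above with $\sigma'\in(\sigma,\sigma^*)$ proves (i). The solution $u_{\sigma^*}$ is thin, so (iii) follows from Lemmas \ref{thin} and \ref{total}. If $\bar\beta\ge\bar c$, Lemma \ref{open} shows that $\sigma^*>0$ and that $u_{\sigma^*}$ does not vanish. Since $u_{\sigma^*}\to0$ locally uniformly, its range is unbounded. \qed

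\section{A Liouville theorem for planar limits}

In this section $\bar c\le\bar\beta<B_*(\tilde\beta)$, and we write $x\in\R$ for $x_1$. We first show that a planar limit is a classical solution whose front comes from $-\infty$. Then we prove Proposition \ref{liouville}.

\subsection{The free boundary of a planar limit}
Let $E$ be a planar limit and let $h(t)=\sup\supp E(t)$. By (II), $h$ is nondecreasing. By (II) and uniqueness, $u(t,\cdot)\not\equiv0$ for every $t$. Hence $h(t)$ is finite, since otherwise \eqref{U} and Lemma \ref{thin}(i) would give $u(t,\cdot)\equiv0$.

\begin{lem}\label{past}
$h(t)\to-\infty$ as $t\to-\infty$.
\end{lem}

\begin{proof}
Suppose not. By \eqref{U} we may assume that $(-\infty,0)$ is melted at all times. By Lemma \ref{total}, the $T$-periodic function $w(t,x)=\sum_{k\in\Z}u(t+kT,x)$ is bounded, and $w\le Ce^{\nu x}$ for $x\le0$. So for $x<0$ it solves a linear equation $w_t=\LL w+\hat mw$ with $a-Ce^{\nu x}\le\hat m\le a$.

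{\bf Step 1. The decay of $w$.}
Let $\lambda=(\bar\beta^2/4-\bar a)^{1/2}$. Put $S(r)=\lambda^{-1}\sinh\lambda r$ if $\lambda>0$, and $S(r)=r$ if $\lambda=0$. For some $\xi_0<0$, the periodic function
\[
v(t,\xi)=e^{-\int_0^t\tilde a-\bar\beta\xi/2}\,w\Big(t,\xi+\int_0^t\tilde\beta\Big)
\]
satisfies $v_t\ge v_{\xi\xi}-(\lambda^2+Ce^{\nu\xi})v$ for $\xi\le\xi_0$. Let $\psi$ solve $\psi''=(\lambda^2+Ce^{\nu\xi})\psi$ with $\psi(\xi_0)=0$ and $\psi'(\xi_0)=-1$. Variation of constants and Gronwall's inequality give $0<\psi(\xi)\le CS(\xi_0-\xi)$ for $\xi<\xi_0$. For $\xi_1<\xi_0-1$, the maximum principle for periodic functions gives
\[
v(t,\xi)\ge\frac{\psi(\xi)}{\psi(\xi_1)}\min_sv(s,\xi_1)\quad\text{for }\xi_1\le\xi\le\xi_0 .
\]
Taking $\xi=\xi_0-1$ we find $\min_sv(s,\xi_1)\le C\psi(\xi_1)$. By Harnack's inequality and periodicity, the same bound holds for the maximum. Since $w$ is bounded, we conclude that
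\begin{equation}\label{tail}
w(0,y)\le Ce^{\bar\beta y/2}S(|y|+1)\quad\text{for }y\le h(0).
\end{equation}

{\bf Step 2. The distant past contributes nothing.}
Fix $x$, and let $\tau=kT>0$. By \eqref{FK},
\[
u(0,x)\le\frac1{\sqrt{4\pi\tau}}\int_{r\ge x-h(0)}e^{\bar\beta r/2-r^2/(4\tau)-\lambda^2\tau}\,u(-\tau,x-r)\,dr .
\]
Summing over $n\le k\le2n$ and using \eqref{tail}, we get
\[
n\,u(0,x)\le\frac C{\sqrt n}\int_{r\ge x-h(0)}S(|r|+1)\sup_{nT\le\tau\le2nT}e^{-r^2/(4\tau)-\lambda^2\tau}\,dr .
\]
The integral is $O(n)$. This is clear if $\lambda=0$. If $\lambda>0$, it follows from the identity $\lambda r-r^2/(4\tau)-\lambda^2\tau=-(r-2\lambda\tau)^2/(4\tau)$. Letting $n\to\infty$ gives $u(0,\cdot)\equiv0$, a contradiction.
\end{proof}

\begin{lem}\label{classical}
We have $\Omega(t)=(-\infty,h(t))$ and $E=(1+u)\one_{\{x<h(t)\}}$. The derivative $u_x$ is bounded and uniformly H\"older continuous on $\{x\le h(t)\}$, and $h'(t)=-u_x(t,h(t))$. Moreover, $u\to0$ uniformly as $x-h(t)\to-\infty$.
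\end{lem}

\begin{proof}
If $u(t_0,x_0)=0$, then $u(t,x_0)=0$ for all $t\le t_0$. By Lemma \ref{past}, $E=0$ on $(x_0,\infty)$ at some earlier time. By the maximum principle $u=0$ on $(x_0,\infty)$ up to time $t_0$, and so $E(t_0)=0$ there. This proves the first sentence. The last sentence then follows from Lemma \ref{thin}(i).

Let $z=h(t_0)-x$. For large $k$, the function $2M(1-e^{-kz})$ is an upper solution of $w_t=\LL w+aw$ in the strip $0<z<(\ln2)/k$, $t\le t_0$, and it dominates $u$ on both sides of the strip. In a thin strip, solutions of the Dirichlet problem decay exponentially. As $u$ is bounded for all earlier times, we get $u(t_0,x)\le2M(1-e^{-kz})$ for $z\ge0$. So the upper solution in the proof of Lemma \ref{barrier}, with $A=M$, can start from $\rho(t_0)=h(t_0)$. Thus $h$ is uniformly Lipschitz. The parabolic $L^p$ estimates in the variable $x-h(t)$ give the regularity of $u_x$, and \eqref{E} then gives the Stefan condition.
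\end{proof}

\subsection{Proof of Proposition \ref{liouville}}
Suppose that such a pair exists. Write $(u,h)$ for the smaller solution and $(v,g)$ for the larger one. Then $u\le v$ and
\[
\alpha^*:=\inf_{t\le0}\,[g(t)-h(t)]\ge d .
\]
In Steps 1 and 2 we use the coordinate $y=x-\int_0^t\beta$. In this frame we denote the solutions by $U,V$ and their boundaries by $H,G$. Both satisfy $U_t=U_{yy}+m(t,U)U$ where they are positive.

\smallskip
{\bf Step 1.} \emph{For each $\gamma<\bar a$ there are $C$ and $y_0$ such that}
\begin{equation}\label{anc}
U(t,y)\le Ce^{\gamma t}\quad\text{for }t\le0,\ y\le y_0 .
\end{equation}
We may assume $\gamma>0$. Take $\delta,R$ from Lemma \ref{growth} with $p=0$.

We first show that $H$ is bounded below on $(-\infty,0]$. Otherwise, for large $n$, let $\tau_n$ be the last negative time at which $H=-n$. Then $\tau_n\to-\infty$ and $h(\tau_n+T)-h(\tau_n)\ge\bar\beta T$. So $-u_x(s_n,h(s_n))\ge\bar\beta$ at some $s_n\in[\tau_n,\tau_n+T]$. By Lemma \ref{classical} and Harnack's inequality, $U(s_n+1,\cdot)\ge c$ on the interval of radius $R$ about $-n-R_\delta-R-1$, with $c$ independent of $n$. On this interval $U\le\delta$ from time $\tau_n$ to time $0$. By Lemma \ref{growth}, $U(0,\cdot)$ is unbounded, a contradiction.

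Hence $0<U\le\delta$ on a fixed half-line for all $t\le0$. Harnack's inequality and Lemma \ref{growth} give $M\ge ce^{-\gamma t}U(t,y)$ for $t\le-1$ and $y\le y_0$, which proves \eqref{anc}.

\smallskip
{\bf Step 2.} \emph{We have $U(t,y-\alpha^*)\le V(t,y)$ for $t\le0$.}
Fix $\eta,\eps>0$ and define
\[
\chi=1-\eps e^{\eta y-\eta^2t},\qquad \Psi=\exp\Big(\int_0^ta+\frac{\eta^2t}{16}-\frac{\eta y}4\Big),
\]
so that $\Psi_t=\Psi_{yy}+a\Psi$. For $0\le\alpha\le\alpha^*$ put
\[
F=e^{-\eta\alpha}\chi(t,y)\,U(t,y-\alpha),\qquad Z(t,y,\alpha)=F-V(t,y)-\eps\Psi(t,y).
\]
We have $Z<0$ at $t=-n$ for all large $n$. Indeed, if $y\ge-\eta n/2$, then $\chi<0$. If $y\le-\eta n/2$, then $\Psi\ge ce^{-(\bar a-\eta^2/16)n}$, and we use \eqref{anc} with $\gamma=\bar a-\eta^2/32$. Also $Z<0$ for $-n\le t\le0$ and large $|y|$.

Suppose that $Z$ first vanishes at a time $t\le0$, at a point $(y,\alpha)$. There $U(t,y-\alpha)>F>V(t,y)$. In particular $y<H(t)+\alpha\le G(t)$, so both solutions are classical near this point. Moreover $\alpha>0$, because $U\le V$. Hence $Z_\alpha\ge0$, that is, $\eta U+U_y\le0$ at $(t,y-\alpha)$. It follows that
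\[
F_t-F_{yy}=m(t,U)F+2\eps\eta\,e^{-\eta\alpha+\eta y-\eta^2t}(\eta U+U_y)\le m(t,U)F<m(t,V)V+a\eps\Psi .
\]
So $Z_t-Z_{yy}<0$, which is impossible at a first zero. Thus $Z<0$ for all $t\le0$. We let $\eps\to0$ and then $\eta\to0$.

\smallskip
{\bf Step 3.} Let $(E^*,u^*,h^*)$ be the smaller solution shifted to the right by $\alpha^*$. By Step 2 and comparison, $E^*\le E_2$ for all $t\in\R$. \emph{We claim that}
\begin{equation}\label{touch}
g(s_n)-h^*(s_n)\to0\quad\Longrightarrow\quad\|v(s_n,\cdot)\|_\infty\to0 .
\end{equation}
Otherwise, translate by $(T\lfloor s_n/T\rfloor,g(s_n))$ and pass to a limit by Lemma \ref{classical}, keeping the notation. We obtain classical solutions with $u^*\le v$ and $h^*\le g$, and a time $s$ with $h^*(s)=g(s)$ and $v(s,\cdot)\not\equiv0$. At this time the two boundaries have the same speed, so $(v-u^*)_x=0$ at the common boundary point. The strong maximum principle and the Hopf lemma give $v(s,\cdot)\equiv u^*(s,\cdot)$. Since $u\le v$, we obtain
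\[
v(s,x)=u(s,x-\alpha^*)\le v(s,x-\alpha^*)\quad\text{for all }x .
\]
This is impossible, because $v(s,-\infty)=0$ and $v(s,\cdot)\not\equiv0$.

\smallskip
{\bf Step 4.} Choose $t_n\le0$ with $g(t_n)-h^*(t_n)\to0$. By \eqref{touch},
\[
\sup_y\int_\R(E_2-E^*)(t_n)\,\zeta_y\,dx\to0 .
\]
By the one-dimensional form of \eqref{mass}, these integrals are nondecreasing in time as long as $v\le\delta_0$. Suppose that, for infinitely many $n$, there is a last time $s_n<t_n$ with $\|v(s_n,\cdot)\|_\infty=\delta_0$. Taking $y=h^*(s_n)$, we get $g(s_n)-h^*(s_n)\to0$, contrary to \eqref{touch}. So there is $t_0$ such that $v\le\delta_0$ for all $t\le t_0$.

Finally we apply \eqref{mass} to $E_1$ and $E_2$. Since $g-h\ge d$, we have for all $t\le t_0$
\[
c(d)\le\int_\R(E_2-E_1)(t)\,\zeta_{h(t)}\,dx\le\int_\R(E_2-E_1)(t_0)\,\zeta_{h(t)}\,dx .
\]
By Lemma \ref{past}, $h(t)\to-\infty$ as $t\to-\infty$. By Lemma \ref{classical}, $(E_2-E_1)(t_0,x)\to0$ as $x\to-\infty$. So the right side tends to zero. This contradiction proves Proposition \ref{liouville} and completes the proof of Theorem \ref{main}. \qed

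\end{document}
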